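\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{\bf Condorcet winners under impartial anonymous culture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the probability of a Condorcet winner depends on the number of candidates when all anonymous preference profiles are equally likely. In the limit of a large electorate we prove that it strictly decreases from $m$ to $m+1$ candidates, for every $m\geq 2$. For odd electorates of at least three voters we prove the same inequality whenever $m\geq 40$, and for each smaller $m$ beyond an explicit number of voters, so that finitely many cases remain undecided. We also show that, for $m\geq7$, the limiting probability is within $0.23/(m-3)!$ of its counterpart for independent voters.
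\end{abstract}

\section{Introduction}

A Condorcet winner is a candidate who defeats every other one in a pairwise majority vote. Such a candidate need not exist, and the probability that one does is among the oldest quantities in the theory of voting. Two models dominate the literature \citep{G06}. Under impartial culture (IC) the $n$ voters rank the $m$ candidates independently and uniformly. Under impartial anonymous culture (IAC), due to \cite{KN74} and \cite{GF76a}, all ways of distributing $n$ indistinguishable voters among the $m!$ rankings are equally likely.

For IC, \cite{K74} conjectured that the probability of a Condorcet winner decreases when a candidate is added, and when two voters are added. Special cases were established by \cite{FGM79}, and \cite{KR05} proved the first conjecture in the limit $n\to\infty$. Recently \cite{KS26} settled the conjectures for odd $n$. The behaviour for many candidates has been studied by \cite{S22} and \cite{P25}. These results rest on the independence of the voters.

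Under IAC the voters are only exchangeable, and the existing results are mostly exact computations for few candidates. As $n\to\infty$ the probability becomes the relative volume of a union of polytopes of dimension $m!-1$. It equals $15/16$ for three candidates \citep{GF76a} and $1717/2048$ for four \citep{G01,Sc13}, while five candidates already require large-scale computation \citep{BI23}. It has long been observed that the two cultures give similar values as $m$ grows \citep{BB83,G06}. Nevertheless, we know of no result on the IAC version of Kelly's first conjecture for general $m$, even in the limit. One obstacle is that deleting a candidate from an IAC profile does not produce an IAC profile, because the dependence between the voters changes with $m$.

Here we settle the question for large electorates and every $m$ (Theorem \ref{theo:limit}). For finite odd electorates we settle it outside an explicit finite set of pairs $(m,n)$ (Theorem \ref{theo:finite}). We do not decide the remaining pairs, nor do we treat even electorates. We follow \cite{B85} in viewing both cultures as urn models, that is, as samples from a Dirichlet process. The argument then weighs the effect of adding a candidate against the effect of changing the total mass of this process.

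The paper is organized as follows. Section \ref{sec:prel} introduces the models and the moments that determine the probability of a winner. In Section \ref{sec:ind} we bound from below the effect of adding a candidate when voters are independent. Section \ref{sec:dp} bounds the effect of the dependence between voters. In Section \ref{sec:iac} the two are combined and illustrated. Auxiliary lemmas and all proofs are in the appendix.

\section{Preliminaries}\label{sec:prel}

Fix $m\geq2$ and $\theta>0$. Let $D$ be a random probability measure on the $m!$ rankings, having the Dirichlet distribution with all parameters equal to $\theta/m!$. Given $D$, let the voters' rankings $\sigma_1,\sigma_2,\ldots$ be i.i.d.\ from $D$. For odd $n$ we write $C_\theta(m,n)$ for the probability that $\sigma_1,\ldots,\sigma_n$ have a Condorcet winner. We write $C_\theta(m,\infty)$ for the probability that the population $D$ has one, which is the limit of $C_\theta(m,n)$ as $n\to\infty$. The value $\theta=\infty$ stands for IC, with $C_\infty(m,\infty)=\lim_n C_\infty(m,n)$. When $\theta=m!$ the vector of counts of the rankings is uniformly distributed, so the IAC probability is
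\[
A(m,n)=C_{m!}(m,n).
\]

The rankings can also be generated in two steps \citep{BM73,A74}. First partition the voters, giving a partition with blocks of sizes $n_1,\ldots,n_k$ the probability
\begin{equation}\label{eq:ewens}
\frac{\theta^k\prod_{j=1}^k(n_j-1)!}{\theta(\theta+1)\cdots(\theta+n-1)}.
\end{equation}
Then give each block an independent uniform ranking, shared by all its members. Two given voters fall in the same block with the tie probability $\rho=1/(1+\theta)$.

Single out one candidate and label the opponents $1,\ldots,m-1$. For a ranking $\sigma$, let $s(\sigma)\in\{-1,1\}^{m-1}$ have $y$th coordinate $1$ if the candidate is ranked above opponent $y$. A uniform ranking can be produced from i.i.d.\ uniform scores. Given the candidate's score $U$, the coordinates of $s$ are then independent and equal $1$ with probability $U$. Hence, in dimension $d=m-1$,
\begin{equation}\label{eq:Sigma}
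\Esp[s]=0,\qquad \Sigma=\Esp[ss^{\top}]=\tfrac23I+\tfrac13\mathbf{1}\mathbf{1}^{\top},\qquad
|\Sigma^{-1/2}s|^2=\frac32\left(d-\frac{(\mathbf{1}^{\top}s)^2}{d+2}\right)\leq\frac{3d}{2}.
\end{equation}
The vector of margins is $M=\sum_{i\leq n}s(\sigma_i)$. For $n=\infty$ we take instead $M=\sum_\sigma D(\sigma)s(\sigma)$ if $\theta<\infty$, and, by the central limit theorem, $M\sim\mathsf{N}(0,\Sigma)$ if $\theta=\infty$. In every case the coordinates of $M$ are almost surely nonzero, and $C_\theta(m,n)=m\,\Prob[M\in(0,\infty)^{m-1}]$.

By the aggregation property of the Dirichlet distribution, deleting a candidate leaves the model with the same $\theta$. Thus, for fixed $\theta$ and $n$, the signs of the margins extend to an infinite exchangeable sequence. De Finetti's theorem gives a random variable $Q\in[0,1]$, whose law does not depend on $m$, such that
\[
C_\theta(m,n)=m\,\Esp\left[Q^{m-1}\right],\qquad
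\mu_r(\theta,n):=\Esp\left[\prod_{y=1}^r\sgn M_y\right]=\Esp\left[(2Q-1)^r\right].
\]
Reversing all rankings shows that $Q$ is symmetric about $1/2$. Therefore
\begin{equation}\label{eq:moments}
C_\theta(m,n)=\frac{m}{2^{m-1}}\sum_{r\text{ even}}\binom{m-1}{r}\mu_r(\theta,n),
\qquad \mu_2^2\leq\mu_4\leq\mu_2 .
\end{equation}
For IC this expansion is equivalent to the linear relations of \cite{GF76b}. We abbreviate $\mu_r(\theta)=\mu_r(\theta,\infty)$. For $\theta=n=\infty$ we have $Q=\Phi(Z/\sqrt2)$, where $Z$ is standard normal and $\Phi$ is its distribution function. Sheppard's formula then gives
\begin{equation}\label{eq:mu2}
\mu_2(\infty)=\tfrac2\pi\arcsin\tfrac13=0.21634\ldots
\end{equation}

\section{Elections with independent voters}\label{sec:ind}

Throughout this section $\theta=\infty$. That $C_\infty(m,n)$ decreases in $m$ is due to \cite{KS26} for odd $n$, and to \cite{KR05} for $n=\infty$. In order to pass to dependent voters we need a lower bound on the decrease that is uniform in $n$. It comes from the shape of the law of $Q$.

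\begin{theo}\label{theo:concave}
Let $\theta=\infty$, and let $n\geq3$ be odd or $n=\infty$. Then $Q$ has a concave density on $(0,1)$.
\end{theo}

The proof uses the probabilities of a win and of a tie among $n-1$ voters, and the conditional probabilities of the votes given a tie. These quantities also appear in \cite{KS26}. Concavity lets us compare the effect of adding any candidate with that of adding the third one.

\begin{cor}\label{cor:gap}
Let $n\geq3$ be odd or $n=\infty$, and set $c_n=8(1-3\mu_2(\infty,n))$. For every $m\geq2$,
\[
C_\infty(m,n)-C_\infty(m+1,n)\geq c_n\,\frac{1-(m+3)2^{-m-1}}{(m+1)(m+2)}.
\]
Moreover $c_n\geq16/9$ and $c_\infty>2.807$.
\end{cor}

\section{Elections driven by a Dirichlet process}\label{sec:dp}

We now let $\theta$ be finite, starting with $n=\infty$. A direct normal approximation of the margins has an error of order $\theta^{-1/2}$, which is too large for a moderate number of candidates. However, pairing each ranking with its reverse shows that, up to a positive factor, $M$ is exactly a mixture of centred Gaussian vectors. The random covariance matrix has mean $\Sigma$, so the first-order error cancels.

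\begin{theo}\label{theo:mixture}
Let $\theta\in(0,\infty)$ and $\beta=\theta/2$.
\begin{itemize}
\item[i)] $\displaystyle -\frac{0.16}{\beta+1}\leq\mu_2(\theta)-\mu_2(\infty)\leq\frac{0.67}{\beta+1}$.
\item[ii)] If $\theta\geq450$ and $r\geq2$ is even, then
\[
|\mu_r(\theta)-\mu_r(\infty)|\leq\tfrac58\eta+6.2\,\eta^2,\qquad\text{where}\quad
\eta=\frac{r(r-1)(6r+13)}{5(r+2)(\beta+1)}.
\]
\end{itemize}
\end{theo}

Inserting (ii) into \eqref{eq:moments} gives a bound on the probabilities themselves.

\begin{cor}\label{cor:close}
For $m\geq7$ and $\theta\geq m!$,
\[
|C_\theta(m,\infty)-C_\infty(m,\infty)|\leq\frac{0.23\,m(m-1)(m-2)}{\theta}.
\]
In particular $|A(m,\infty)-C_\infty(m,\infty)|\leq0.23/(m-3)!$.
\end{cor}

For finite $n$ the Gaussian mixture is not available, and we use three different comparisons according to the size of the electorate.

\begin{theo}\label{theo:compare}
Let $n$ be odd and $\theta\in(0,\infty)$.
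\begin{itemize}
\item[i)] $|C_\theta(m,n)-C_\infty(m,n)|\leq n^2/(2\theta)$.
\item[ii)] If $\theta\geq2$, then $|C_\theta(m,n)-C_\theta(m,\infty)|\leq\binom m2\sqrt{\theta/n}$.
\item[iii)] If $m\geq40$ and $\theta\geq1000$, then $|C_\theta(m,n)-C_\infty(m,\infty)|\leq150\,m^3\sqrt{1/n+1/\theta}$.
\end{itemize}
\end{theo}

Part (i) is useful when ties between voters are unlikely. Part (iii) is useful when both $n$ and $\theta$ exceed a power of $m$, whichever of the two is larger. For $\theta=m!$ and large $m$ these two ranges cover every $n$.

\section{Impartial anonymous culture}\label{sec:iac}

\subsection{Monotonicity in the number of candidates}

Our first result answers the question for large electorates.

\begin{theo}\label{theo:limit}
For every $m\geq2$,
\[
A(m,\infty)-A(m+1,\infty)\geq\frac1{20m^2}.
\]
\end{theo}

For $m\geq7$ this is a consequence of Corollaries \ref{cor:gap} and \ref{cor:close}. The cases $m=4,5,6$ require the moments in \eqref{eq:moments} to be bounded one at a time. The only computed values we use are $A(3,\infty)=15/16$ and $A(4,\infty)=1717/2048$. For finite electorates we obtain the following.

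\begin{theo}\label{theo:finite}
Let $m\geq2$ and let $n\geq3$ be odd. Then $A(m+1,n)<A(m,n)$ in each of the following cases.
\begin{itemize}
\item[i)] $m\geq40$.
\item[ii)] $n>400\,m^8\,(m+1)!$.
\end{itemize}
In particular, the inequality holds for all but finitely many such pairs $(m,n)$.
\end{theo}

\subsection{Illustration}

Corollary \ref{cor:close} also evaluates the limiting IAC probabilities beyond the range of exact volume computations. The second row below contains the IC values tabulated by \cite{NW68}, which are not used in any proof. Up to their rounding, $A(m,\infty)$ differs from them by at most the entry in the third row.
\begin{center}
\begin{tabular}{l|cccc}
$m$ & 7 & 8 & 9 & 10\\ \hline
$C_\infty(m,\infty)$ & 0.6308 & 0.5849 & 0.5455 & 0.5113\\
Error bound & 0.0096 & 0.0020 & 0.0004 & 0.00005
\end{tabular}
\end{center}

\section{Final comments}

Theorem \ref{theo:finite} does not cover $3\leq m\leq39$ with $n\leq400\,m^8(m+1)!$. The case $m=2$ is trivial, since $A(2,n)=1$ and three candidates can form a cycle. We expect no exceptions, but the remaining set is much too large for enumeration. By Corollary \ref{cor:gap}, it would be greatly reduced by a bound of order $1/\theta$ on $|C_\theta(m,n)-C_\infty(m,n)|$ that is uniform in $n$ and has small constants. For even $n$ there may be several undefeated candidates, so the probability that one exists is no longer a moment of $Q$, and the argument of Section \ref{sec:ind} does not apply to it.

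\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Gaussian mixtures and Dirichlet means}

Below $\|\cdot\|$ denotes the Frobenius norm.

\begin{lem}\label{lem:gauss}
Let $Z\sim\mathsf{N}(0,I)$ in $\R^r$ and let $g:\R^r\to[-1,1]$ be measurable. For a symmetric matrix $B$ with $I+B$ positive definite, set
\[
G(B)=\Esp\left[g\left((I+B)^{1/2}Z\right)\right],\qquad \ell_B=\tfrac12\left(Z^{\top}BZ-\tr B\right).
\]
If $|G(0)|\leq1/3$, then
\[
\left|G(B)-G(0)-\Esp[g(Z)\ell_B]\right|\leq\tfrac58\|B\|^2+2\|B\|^4 .
\]
\end{lem}

\begin{proof}
Put $y=\|B\|^2$. Diagonalizing $B$ gives $\Esp[\ell_B]=0$ and $\Esp[\ell_B^2]=y/2$. If $y>0.95$, the left side is at most
\[
\tfrac43+\sqrt{y/2}\leq2.13\,y\leq y\left(\tfrac58+2y\right).
\]
Suppose $y\leq0.95$, and let $L$ be the density of $\mathsf{N}(0,I+B)$ with respect to $\mathsf{N}(0,I)$, evaluated at $Z$. Then $\Esp[L]=1$ and $\Esp[L\ell_B]=y/2$. If $b_i$ are the eigenvalues of $B$, we also have $\Esp[L^2]=\prod_i(1-b_i^2)^{-1/2}\leq(1-y)^{-1/2}$. The Taylor coefficients of $(1-y)^{-1/2}$ are $1,\frac12,\frac38,\frac5{16},\ldots$ and they decrease. Hence
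\[
\Esp\left[(L-1-\ell_B)^2\right]\leq(1-y)^{-1/2}-1-\frac y2\leq y^2\left(\frac38+\frac{5y}{16(1-y)}\right).
\]
On $[0,0.95]$ we have $5/(16(1-y))\leq5/2+4y$, because the left side is convex and the inequality holds at both endpoints. The last display is therefore at most $y^2(5/8+2y)^2$. The quantity to be bounded is $|\Esp[g(Z)(L-1-\ell_B)]|$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:dirichlet}
Let $X_1,\ldots,X_K$ be matrices with $\sum_jX_j=0$, $K^{-1}\sum_j\|X_j\|^2=a$ and $\max_j\|X_j\|^2\leq b$. Let $W$ be Dirichlet distributed with all $K$ parameters equal to $\beta/K$, and set $B=\sum_jW_jX_j$. Then $\Esp[B]=0$,
\[
\Esp\|B\|^2=\frac a{\beta+1},\qquad\text{and}\qquad
\Esp\|B\|^4\leq\frac{3a^2}{(\beta+1)^2}+\frac{6ab}{(\beta+1)^3}.
\]
\end{lem}

\begin{proof}
The first claim is clear. Given $W$, draw $J_1,\ldots,J_4$ independently from $W$. Then $\Esp\|B\|^2=\Esp\langle X_{J_1},X_{J_2}\rangle$ and $\Esp\|B\|^4=\Esp[\langle X_{J_1},X_{J_2}\rangle\langle X_{J_3},X_{J_4}\rangle]$. Generate the indices from a partition with law \eqref{eq:ewens} and total mass $\beta$, with an independent uniform index for each block. A partition containing a singleton contributes zero, which gives the second moment.

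For the fourth moment, each of the three pairings has probability at most $(\beta+1)^{-2}$, and conditional expectation at most $a^2$ by the Cauchy--Schwarz inequality. The partition with one block has probability at most $6(\beta+1)^{-3}$ and conditional expectation at most $ab$.
\end{proof}

\begin{lem}\label{lem:mu4}
$\mu_4(\infty)<0.1$.
\end{lem}

\begin{proof}
Let $\psi(t)$ be the expected product of the signs of four standard normal variables with common correlation $t$, so that $\psi(0)=0$ and $\psi(1/3)=\mu_4(\infty)$. The derivative of a Gaussian density with respect to an off-diagonal covariance equals the corresponding mixed second derivative in space \citep{P54}. There are six pairs of coordinates. Each pair has density $1/(2\pi\sqrt{1-t^2})$ at the origin, and given that it vanishes, the other two coordinates have correlation $t/(1+2t)$. Thus
\[
\psi'(t)=\frac{24}{\pi^2\sqrt{1-t^2}}\arcsin\frac t{1+2t}.
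\]
By convexity, $\arcsin x\leq1.007x$ on $[0,1/5]$ and $(1-t^2)^{-1/2}\leq1+t/5$ on $[0,1/3]$. Also
\[
\int_0^{1/3}\frac{t(1+t/5)}{1+2t}\,dt=\frac1{180}+\frac9{10}\left(\frac16-\frac14\log\frac53\right)<0.0407 .
\]
Hence $\mu_4(\infty)<2.432\times1.007\times0.0407<0.1$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{theo:concave}}

\begin{proof}
For $n=\infty$ the density of $\Phi(Z/\sqrt2)$ is $\sqrt2\exp(-\Phi^{-1}(c)^2/2)$. Its derivative is $-2\sqrt\pi\,\Phi^{-1}(c)$, which decreases.

Let $n=2k+1$ with $k\geq1$, and put $N=2k$. For $u\in(0,1)^N$ let $\varepsilon_1,\ldots,\varepsilon_N$ be independent Bernoulli variables with means $u_i$, let $S$ be their sum, and define
\[
w=\Prob[S>k],\qquad\tau=\Prob[S=k],\qquad\pi_i=\Prob[\varepsilon_i=1\mid S=k].
\]
Let $U_1,\ldots,U_n$ be the scores that the voters give to the distinguished candidate. Given these scores the contests against different opponents are independent, so $Q=w+\tau U_n$, with $w$ and $\tau$ evaluated at $(U_1,\ldots,U_N)$. Thus $Q$ has density
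\[
p(c)=\int_{(0,1)^N}\frac{\mathbf{1}\{w<c<w+\tau\}}{\tau}\,du .
\]

Change variables by $u_i/(1-u_i)=e^{x_i+t}$, where $x_N=0$, $x=(x_1,\ldots,x_{N-1})\in\R^{N-1}$ and $t\in\R$. The Jacobian is $\prod_iu_i(1-u_i)$. If $e_k$ is the $k$th elementary symmetric polynomial in $e^{x_1},\ldots,e^{x_N}$, then
\[
\tau=\frac{e_k\,e^{kt}}{\prod_i(1+e^{x_i+t})},\qquad
\prod_iu_i(1-u_i)=\frac{e^{\sum_ix_i}\,e^{2kt}}{\prod_i(1+e^{x_i+t})^2}=J(x)\,\tau^2,
\]
where $J(x)=e^{\sum_ix_i}/e_k^2$ does not depend on $t$. The conditional law of $(\varepsilon_i)_i$ given $S=k$ does not depend on $t$ either, so neither do the $\pi_i\in(0,1)$.

Fix $x$. Since $\partial_tu_i=u_i(1-u_i)$,
\begin{align*}
\partial_tw&=\sum_iu_i(1-u_i)\Prob[S-\varepsilon_i=k]=\tau\sum_iu_i(1-\pi_i),\\
\partial_t(w+\tau)&=\sum_iu_i(1-u_i)\Prob[S-\varepsilon_i=k-1]=\tau\sum_i(1-u_i)\pi_i .
\end{align*}
Both $w$ and $w+\tau$ increase strictly from $0$ to $1$ as $t$ runs over $\R$. Let $t_0(c)<t_1(c)$ solve $w+\tau=c$ and $w=c$, respectively. Then
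\[
p(c)=\int_{\R^{N-1}}J(x)\,p_x(c)\,dx,\qquad p_x(c)=\int_{t_0(c)}^{t_1(c)}\tau\,dt,
\]
and
\[
p_x'(c)=\frac1{\sum_iu_i(t_1(c))(1-\pi_i)}-\frac1{\sum_i(1-u_i(t_0(c)))\pi_i}.
\]
The functions $t_0$, $t_1$ and $u_i$ are increasing, so $p_x'$ is decreasing. Hence $p$ is a mixture of non-negative concave functions. It is finite everywhere, since otherwise concavity would make it infinite on all of $(0,1)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:gap}}

\begin{proof}
Write $\Delta_m=C_\infty(m,n)-C_\infty(m+1,n)$ and $\kappa(q)=q^m(1-q)$, so that $\Delta_m=\Esp[\kappa'(Q)]$. The density $p$ of $Q$ is concave and symmetric about $1/2$. Hence it is bounded, and $f(y)=-p'((1+y)/2)$ is non-negative and non-decreasing on $(0,1)$. With $q=(1+y)/2$,
\[
\kappa(q)-\kappa(1-q)=\tfrac14\,y(1-y^2)h_m(y),\qquad h_m(y)=2^{2-m}\sum_{j\text{ odd}}\binom{m-1}jy^{j-1}.
\]
Integration by parts and symmetry give
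\[
\Delta_m=-\int_0^1\kappa(q)p'(q)\,dq=\frac18\int_0^1y(1-y^2)h_m(y)f(y)\,dy .
\]
Here $h_2=1$, and both $h_m$ and $f$ are non-decreasing. Chebyshev's integral inequality for the probability density $4y(1-y^2)$ yields
\[
\Delta_m\geq\Delta_2\int_0^14y(1-y^2)h_m(y)\,dy
=32\Delta_2\int_{1/2}^1[\kappa(q)-\kappa(1-q)]\,dq
=32\Delta_2\,\frac{1-(m+3)2^{-m-1}}{(m+1)(m+2)}.
\]
By \eqref{eq:moments}, $32\Delta_2=8(1-3\mu_2(\infty,n))=c_n$. The bound on $c_\infty$ follows from \eqref{eq:mu2}.

For $n=2k+1$ we use the Fourier expansion of the majority function, as in \cite{Ka02}. If $a_T$ are its Fourier--Walsh coefficients, then $2Q-1=\sum_Ta_T\prod_{i\in T}(2U_i-1)$. Only sets of odd size occur, and $\sum_Ta_T^2=1$. The weight on singletons is $\omega_k=(2k+1)\binom{2k}k^216^{-k}$. It satisfies $\omega_1=3/4$ and $\omega_{k+1}/\omega_k=(2k+1)(2k+3)/(2k+2)^2<1$. Therefore
\[
\mu_2(\infty,n)=\sum_T3^{-|T|}a_T^2\leq\frac{\omega_k}3+\frac{1-\omega_k}{27}\leq\frac7{27},
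\]
that is, $c_n\geq16/9$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:mixture}}

\begin{proof}
Since $\mu_r$ does not depend on $m$, take $m=r+1$. Write $D(\sigma)=\gamma_\sigma/\sum_{\sigma'}\gamma_{\sigma'}$, with independent Gamma variables of shape $\alpha=\theta/m!$ and scale one. Group the rankings into $K=m!/2$ pairs, each consisting of a ranking and its reverse. The sign vectors of the $j$th pair are $s_j$ and $-s_j$.

The difference of two of the Gamma variables has characteristic function $(1+\xi^2)^{-\alpha}$. It therefore has the law of $\sqrt{2\gamma}\,Z$, with $\gamma$ Gamma of shape $\alpha$ and $Z$ an independent standard normal variable. Consequently the signs of $M$ have the same law as those of a vector that is conditionally $\mathsf{N}(0,R)$, where
\[
R=\sum_{j=1}^KW_js_js_j^{\top}
\]
and $W$ is Dirichlet with all parameters equal to $\alpha$. The total mass is $K\alpha=\beta$. Moreover $K^{-1}\sum_js_js_j^{\top}=\Sigma$, so $R$ is almost surely positive definite.

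(i) For $r=2$ the matrix $R$ has unit diagonal. Its off-diagonal entry $\zeta$ has mean $1/3$ and, by Lemma \ref{lem:dirichlet}, variance $8/(9(\beta+1))$. Sheppard's formula gives $\mu_2(\theta)=(2/\pi)\Esp[\arcsin\zeta]$. Write
\[
\arcsin z=\arcsin\tfrac13+\tfrac3{\sqrt8}\left(z-\tfrac13\right)+\lambda(z)\left(z-\tfrac13\right)^2 .
\]
The third derivative of $\arcsin$ is positive on $(-1,1)$, so the second divided difference $\lambda$ is increasing. It lies between $\lambda(-1)>-0.28$ and $\lambda(1)<1.18$. Taking expectations, and using $16/(9\pi)<0.566$, proves (i).

(ii) Put $v_j=\Sigma^{-1/2}s_j$, $X_j=v_jv_j^{\top}-I$ and $B=\sum_jW_jX_j$, so that $R=\Sigma^{1/2}(I+B)\Sigma^{1/2}$. We have $\sum_jX_j=0$ and $\|X_j\|^2=|v_j|^4-2|v_j|^2+r$. By \eqref{eq:Sigma} the latter is at most $b=9r^2/4$.

For a uniform ranking, $\mathbf{1}^{\top}s$ is uniform on $\{-r,-r+2,\ldots,r\}$, so its square has variance $4r(r-1)(r+2)(r+3)/45$. By \eqref{eq:Sigma}, $|\Sigma^{-1/2}s|^2$ then has mean $r$ and variance $r(r-1)(r+3)/(5(r+2))$. It follows that
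\begin{equation}\label{eq:a}
a=\frac1K\sum_j\|X_j\|^2=\frac{r(r-1)(6r+13)}{5(r+2)},\qquad\frac65\,r(r-1)\leq a\leq\frac54\,r(r-1).
\end{equation}
In particular $a\geq3r^2/5$, whence $6b\leq22.5\,a$. As $\beta\geq225$, Lemma \ref{lem:dirichlet} gives $\Esp\|B\|^2=\eta$ and $\Esp\|B\|^4\leq3.1\,\eta^2$.

Apply Lemma \ref{lem:gauss} with $g(z)=\prod_y\sgn(\Sigma^{1/2}z)_y$. Then $\Esp[G(B)]=\mu_r(\theta)$, and $G(0)=\mu_r(\infty)$ lies in $[0,\mu_2(\infty)]\subset[0,1/3]$. The term involving $\ell_B$ is linear in $B$, so it has mean zero. Taking expectations in the lemma proves (ii).
\end{proof}

\subsection{Proof of Corollary \ref{cor:close}}

\begin{proof}
Let $r$ be even with $2\leq r\leq m-1$. By \eqref{eq:a},
\[
\eta\leq\frac{2.5\,r(r-1)}\theta\leq\frac{2.5}{m\,(m-3)!}<0.015 .
\]
Theorem \ref{theo:mixture} (ii) then gives $|\mu_r(\theta)-\mu_r(\infty)|\leq0.718\,\eta\leq1.8\,r(r-1)/\theta$. Since
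\[
\sum_{r\text{ even}}\binom{m-1}rr(r-1)=(m-1)(m-2)2^{m-4},
\]
the result follows from \eqref{eq:moments} and $1.8/8<0.23$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:compare}}

\begin{proof}
(i) If all blocks of the partition \eqref{eq:ewens} are singletons, the rankings are independent and uniform. The complementary event has probability at most $\binom n2\rho\leq n^2/(2\theta)$.

(ii) Fix two candidates, and let $V$ be the $D$-probability that the first is ranked above the second. Then $V$ is Beta with both parameters equal to $\beta=\theta/2\geq1$. Its density is at most its value at $1/2$, namely
\[
\frac{2\Gamma(\beta+1/2)}{\sqrt\pi\,\Gamma(\beta)}\leq\sqrt{2\theta/\pi}.
\]
Given $D$, Hoeffding's inequality shows that the majority of the $n$ voters disagrees with that of $D$ with probability at most $\exp(-2n(V-1/2)^2)$. The expectation of this bound is at most $\sqrt{2\theta/\pi}\sqrt{\pi/(2n)}=\sqrt{\theta/n}$. Now sum over the $\binom m2$ pairs.

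(iii) We use Theorem 1.1 of \cite{R19}. It states that if $\xi_j$ are independent centred vectors in $\R^d$ whose sum has identity covariance, then for every measurable convex set $E$,
\[
\left|\Prob\left[\textstyle\sum_j\xi_j\in E\right]-\mathsf{N}(0,I)(E)\right|\leq(42d^{1/4}+16)\sum_j\Esp|\xi_j|^3 .
\]
Condition on the partition \eqref{eq:ewens}, and set $T=\sum_jn_j^2$ and $\Lambda=T^{-3/2}\sum_jn_j^3\leq1$. Then $M=\sum_jn_js_j$, where the $s_j$ are now the i.i.d.\ sign vectors of the blocks. Take $d=m-1$, $\xi_j=n_j\Sigma^{-1/2}s_j/\sqrt T$ and $E=\Sigma^{-1/2}(0,\infty)^d$. By \eqref{eq:Sigma}, $\Esp|\Sigma^{-1/2}s|^3\leq\sqrt{3/2}\,d^{3/2}$. Thus, for $m\geq40$,
\begin{equation}\label{eq:BE}
|C_\theta(m,n)-C_\infty(m,\infty)|\leq\sqrt{3/2}\,(42m^{1/4}+16)\,m^{5/2}\,\Esp[\Lambda]\leq25\,m^3\,\Esp[\Lambda].
\end{equation}

It remains to bound $\Esp[\Lambda]$. Put $x=(n-1)\rho$. We have $T=n+2\sum_{i<j}I_{ij}$, where $I_{ij}$ indicates that voters $i$ and $j$ share a block. Hence $\Esp[T]=n(1+x)$. By \eqref{eq:ewens}, $\Var(I_{12})\leq\rho$ and
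\[
\mathsf{Cov}(I_{12},I_{13})=\frac2{(\theta+1)(\theta+2)}-\rho^2\leq\rho^2,\qquad
\mathsf{Cov}(I_{12},I_{34})=\frac{2\theta}{(\theta+1)^2(\theta+2)(\theta+3)}\leq2\rho^3 .
\]
Consequently
\[
\Var(T)\leq2n(n-1)\rho\left[1+2(n-2)\rho+(n-2)(n-3)\rho^2\right]\leq2\rho\,\Esp[T]^2,
\]
and Chebyshev's inequality gives $\Prob[T<\Esp[T]/2]\leq8\rho$. Counting ordered triples of voters in a common block,
\[
\Esp\Big[\sum_jn_j^3\Big]\leq n(1+3x+2x^2)\leq2n(1+x)^2 .
\]
Since $\rho\leq10^{-3}$, we conclude that
\[
\Esp[\Lambda]\leq4\sqrt2\,\sqrt{(1+x)/n}+8\rho\leq6\sqrt{1/n+1/\theta}.
\]
Together with \eqref{eq:BE} this proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{theo:limit}}

\begin{proof}
Write $A_m=A(m,\infty)$. For $m=2,3$ the claim follows from $A_2=1$, $A_3=15/16$ \citep{GF76a} and $A_4=1717/2048$ \citep{G01,Sc13}. By \eqref{eq:moments},
\[
A_5=\tfrac5{16}\left(1+6\mu_2(120)+\mu_4(120)\right),\qquad
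A_6=\tfrac3{16}\left(1+10\mu_2(720)+5\mu_4(720)\right).
\]
Theorem \ref{theo:mixture} gives the following bounds, the last one with $\eta=14.8/361$:
\begin{equation}\label{eq:numbers}
\begin{gathered}
-0.0027\leq\mu_2(120)-\mu_2(\infty)\leq0.011,\qquad
-0.00045\leq\mu_2(720)-\mu_2(\infty)\leq0.0019,\\
|\mu_4(720)-\mu_4(\infty)|\leq0.0361 .
\end{gathered}
\end{equation}

\emph{The case $m=4$.} We have $\mu_4(120)\leq\mu_2(120)\leq0.2274$. Hence $A_5<0.81$ and $A_4-A_5>0.028$.

\emph{The case $m=5$.} We have $\mu_4(120)\geq\mu_2(120)^2\geq0.2136^2>0.0456$. By Lemma \ref{lem:mu4} and \eqref{eq:numbers}, $\mu_4(720)\leq0.1361$. Therefore
\begin{align*}
16(A_5-A_6)&=2+30\left(\mu_2(120)-\mu_2(720)\right)+5\mu_4(120)-15\mu_4(720)\\
&\geq2-0.138+0.228-2.0415=0.0485,
\end{align*}
so that $A_5-A_6>0.003>1/500$.

\emph{The case $m=6$.} Corollary \ref{cor:gap} gives $C_\infty(6,\infty)-C_\infty(7,\infty)>0.0466$. By \eqref{eq:numbers},
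\[
A_6\geq C_\infty(6,\infty)-\tfrac3{16}(0.0045+0.1805)\geq C_\infty(6,\infty)-0.0347 .
\]
Corollary \ref{cor:close} gives $A_7\leq C_\infty(7,\infty)+0.0096$. Hence $A_6-A_7>0.0023>1/720$.

\emph{The case $m\geq7$.} Here $1-(m+3)2^{-m-1}\geq246/256$ and $(m+1)(m+2)\leq3(m-3)!$. By Corollaries \ref{cor:gap} and \ref{cor:close},
\[
A_m-A_{m+1}\geq\frac{2.69}{(m+1)(m+2)}-\frac{0.23}{(m-3)!}\left(1+\frac1{m-2}\right)\geq\frac{1.8}{(m+1)(m+2)}>\frac1{20m^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:finite}}

\begin{proof}
(i) Let $m\geq40$ and $n_0=15000(m+1)^{10}$. Then
\begin{equation}\label{eq:factorial}
n_0^2(m+1)^2\leq m! .
\end{equation}
Indeed, for $m=40$ the left side is below $10^{44}$ and the right side is above $10^{47}$, and $m!/(m+1)^{22}$ increases for $m\geq40$.

Suppose first that $n<n_0$. Corollary \ref{cor:gap}, Theorem \ref{theo:compare} (i) and \eqref{eq:factorial} give
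\[
A(m,n)-A(m+1,n)\geq\frac{1.7}{(m+1)^2}-\frac{n_0^2}{m!}\geq\frac{0.7}{(m+1)^2}.
\]
Suppose now that $n\geq n_0$. By \eqref{eq:factorial}, $1/n+1/m!\leq1.04/n_0$. Corollary \ref{cor:gap} with $n=\infty$ and Theorem \ref{theo:compare} (iii) give
\[
A(m,n)-A(m+1,n)\geq\frac{2.7}{(m+1)^2}-300(m+1)^3\sqrt{\frac{1.04}{n_0}}\geq\frac{0.2}{(m+1)^2}.
\]

(ii) Since $\binom m2+\binom{m+1}2=m^2$, Theorem \ref{theo:limit} and Theorem \ref{theo:compare} (ii) give
\[
A(m,n)-A(m+1,n)\geq\frac1{20m^2}-m^2\sqrt{\frac{(m+1)!}n}.
\]
The right side is positive for $n>400\,m^8(m+1)!$.
\end{proof}

\end{document}
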